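\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diag}{diag}
\newcommand{\bR}{\mathbb{R}}

\title{Shortest Paths and a Simple Proof of a Bound on the Minimum Number of Distinct Eigenvalues for the Join of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abiad et al.\ proved that the join of connected graphs $G$ and $H$ with $|G|\le |H|\le k|G|+k+1$ is the graph of a symmetric matrix with at most $k+1$ distinct eigenvalues. Their proof rests on a generic realizability theorem, which was obtained from the strong spectral property and an asymptotic analysis of eigenvectors. We give a short, self-contained proof that needs neither tool. The entries that must not vanish are analytic functions of the edge weights, so they can be treated one at a time, and each is nonzero when the weights are supported on a suitable path.
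\end{abstract}

\section{Introduction}

For a simple graph $G$ on the vertices $1,\dots,n$, write $|G|=n$, and let $S(G)$ consist of the real symmetric $n\times n$ matrices whose nonzero off-diagonal entries occur exactly at the edges of $G$. The least number of distinct eigenvalues of a matrix in $S(G)$ is denoted by $q(G)$. The \emph{join} $G\vee H$ is formed from disjoint copies of $G$ and $H$ by making every vertex of $G$ adjacent to every vertex of $H$. We write $P_m$ for the path on $m$ vertices and ${\bf e}_r$ for the $r$th standard basis vector, and we call a matrix or vector \emph{nowhere zero} if all its entries are nonzero.

Let $G$ and $H$ be connected. Monfared and Shader \cite[Theorem~5.2]{MS} showed that $q(G\vee H)=2$ when $|G|=|H|$, and Levene, Oblak and \v Smigoc \cite[Theorem~3.4]{LOS} allowed the orders to differ by up to two. Both results are contained in the theorem of Abiad, Fallat, Kempton, Levene, Oblak, \v Smigoc, Tait and Vander Meulen \cite[Theorem~2.2]{Abiad}, which states that for every positive integer $k$,
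\begin{equation}\label{eq:main}
|G|\le |H|\le k|G|+k+1\quad\Longrightarrow\quad q(G\vee H)\le k+1.
\end{equation}
This bound gives the exact value of $q(G\vee P_m)$ for $m\ge\max\{2,|G|\}$.

The proof in \cite{Abiad} starts from a direct sum of bordered diagonal matrices and applies two orthogonal similarities to obtain the pattern of the join. We keep this plan. Its difficult step is the existence of the similarities, which \cite{Abiad} takes from the generic realizability theorem \cite[Theorem~2.5]{LOS}. That theorem is proved in three stages. A transversality argument gives matrices on a spanning tree whose edge weights are carefully chosen powers of a small parameter. An induction then determines the rate of decay of every entry of every eigenvector. Finally, the supergraph theorem for the strong spectral property \cite{Barrett} restores the remaining edges.

Our contribution is a short argument that replaces all three stages. We let the edge weights vary independently while the spectrum stays fixed. By analyticity, we may then test each entry at a different choice of weights, and we may set most of these weights to zero. When only a shortest path is left, the entry in question is a single nonzero term, so there is nothing to estimate.

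Several ingredients are familiar. Applying the inverse function theorem to conjugation by $e^K$, with $K$ skew-symmetric, is a method used in \cite{FHLS}, and it is known that a diagonal matrix with distinct eigenvalues can be perturbed isospectrally to have any graph \cite{Barrett}. Genericity in the edge weights is used for Laplacian matrices, with no prescribed spectrum, in \cite{PPP}, where an example with simple spectrum is grown from a path one edge at a time.

Apart from basic linear algebra, we use only two textbook facts (see \cite{KP}).
\begin{enumerate}
\item[(A)] A real analytic map $\bR^N\to\bR^N$ with invertible derivative at a point has a real analytic local inverse there.
\item[(B)] Finitely many real analytic functions on an open ball, none identically zero, are simultaneously nonzero at some point. (Each zero set is closed and has empty interior.)
\end{enumerate}
Section~\ref{sec:patterns} contains the shortest path argument. In Section~\ref{sec:joins} we write down an explicit starting matrix, prove \eqref{eq:main} without assuming that $G$ is connected (Theorem~\ref{thm:main}), and deduce the formula for paths (Corollary~\ref{cor:paths}).

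\section{Patterns and shortest paths}\label{sec:patterns}

For a connected graph, the following lemma is the part of \cite[Theorem~2.5]{LOS} that is used in \cite{Abiad}.

\begin{lemma}\label{lem:pattern}
Let $H$ be a graph on the vertices $1,\dots,m$, and let $D=\diag(d_1,\dots,d_m)$, where the $d_i$ are distinct real numbers. Let $Y$ be a real matrix with $m$ rows, each column of which has a nonzero entry on every component of $H$. Then there is an orthogonal matrix $U$ such that $UDU^T\in S(H)$ and $UY$ is nowhere zero.
\end{lemma}

\begin{proof}
If $H$ has no edges, take $U=I$. Otherwise, consider the map sending a skew-symmetric $m\times m$ matrix $K$ to the list of entries of $e^KDe^{-K}$ above the diagonal. It sends $0$ to $0$, and its derivative there is
\[K\mapsto\big((d_j-d_i)K_{ij}\big)_{i<j},\]
which is invertible. Apply the local inverse given by (A) to the lists that vanish at the non-edges of $H$. We obtain orthogonal matrices $U(w)=e^{K(w)}$, depending analytically on $w$ in an open ball $\Omega\subseteq\bR^{E(H)}$ centred at $0$, such that
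\[A(w):=U(w)DU(w)^T\]
has entry $w_e$ at each edge $e$ and is zero in all other off-diagonal positions. Since $U(0)=I$, we may shrink $\Omega$ so that no diagonal entry of $U(w)$ vanishes on it.

We need a point $w$ at which every $w_e$ and every entry of $U(w)Y$ is nonzero. By (B), it suffices to fix a column ${\bf y}$ of $Y$ and a vertex $v$, and find one $w\in\Omega$ with $(U(w){\bf y})_v\ne0$.

Take a shortest path $v=v_0,v_1,\dots,v_\ell=p$ in $H$ from $v$ to the set $\{r:y_r\ne0\}$, allowing $\ell=0$. Choose $w\in\Omega$ to be nonzero exactly on the edges of this path, and write $U=U(w)$ and $A=A(w)$. We claim that
\begin{equation}\label{eq:oneterm}
(U{\bf y})_v=\sum_r U_{vr}y_r=U_{vp}y_p.
\end{equation}
If $r\ne p$ is on the path, then $y_r=0$ by minimality. If $r$ is off the path, then ${\bf e}_r$ is an eigenvector of $A$, so $U^T{\bf e}_r$ is an eigenvector of $D$ and has just one nonzero entry. As $U_{rr}\ne0$, this means that $U^T{\bf e}_r=\pm{\bf e}_r$. Hence $U{\bf e}_r=\pm{\bf e}_r$ and $U_{vr}=0$, which proves \eqref{eq:oneterm}.

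Finally, ${\bf x}=U{\bf e}_p$ satisfies $A{\bf x}=d_p{\bf x}$. If $x_v$ were zero, then rows $v_0,\dots,v_{\ell-1}$ of this equation would give in turn $x_{v_1}=0,\dots,x_{v_\ell}=0$, whereas $x_p=U_{pp}\ne0$. So $U_{vp}=x_v\ne0$, and \eqref{eq:oneterm} is nonzero.
\end{proof}

\section{Joins with connected graphs and paths}\label{sec:joins}

Our building blocks are a special case of the classical construction of a bordered diagonal matrix from interlacing spectra (see \cite{BG}). We include the proof.

\begin{lemma}\label{lem:border}
Let $r\ge1$, let $\lambda_0<\dots<\lambda_r$, and let $0<t<\min_j(\lambda_j-\lambda_{j-1})$. There is a nowhere zero vector ${\bf b}\in\bR^r$ such that
\[\begin{pmatrix}\lambda_0+rt&{\bf b}^T\\ {\bf b}&\diag(\lambda_1-t,\dots,\lambda_r-t)\end{pmatrix}\]
has eigenvalues $\lambda_0,\dots,\lambda_r$.
\end{lemma}

\begin{proof}
Put $\mu_j=\lambda_j-t$, $f(x)=\prod_{j=0}^r(x-\lambda_j)$ and $g(x)=\prod_{j=1}^r(x-\mu_j)$. Since $\lambda_{j-1}<\mu_j<\lambda_j$, the signs of $f(\mu_j)$ and $g'(\mu_j)$ are $(-1)^{r-j+1}$ and $(-1)^{r-j}$. We may therefore define $b_j>0$ by $b_j^2=-f(\mu_j)/g'(\mu_j)$. Expanding $f/g$ in partial fractions gives
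\[f(x)=g(x)\Big(x-\lambda_0-rt-\sum_{j=1}^r\frac{b_j^2}{x-\mu_j}\Big),\]
and the right side is the characteristic polynomial of the displayed matrix.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph, $H$ a connected graph, and $k$ a positive integer with $|G|\le|H|\le k|G|+k+1$. For any real numbers $\lambda_0<\dots<\lambda_k$, some matrix in $S(G\vee H)$ has all its eigenvalues in $\{\lambda_0,\dots,\lambda_k\}$. Thus
\[q(G\vee H)\le k+1.\]
Consequently, any two connected graphs $G$ and $H$, not both of order one, satisfy
\[q(G\vee H)\le\left\lceil\frac{|G|+|H|}{\min\{|G|,|H|\}+1}\right\rceil.\]
\end{theorem}

\begin{proof}
Write $n=|G|$ and $m=|H|$. By hypothesis, there are integers $1\le k_1\le\dots\le k_n\le k$ and $0\le s\le k+1$ with $m=k_1+\dots+k_n+s$. Fix $\varepsilon>0$ with $n\varepsilon<\min_j(\lambda_j-\lambda_{j-1})$, and let $M_i$ be the matrix of Lemma~\ref{lem:border} for $r=k_i$ and $t=i\varepsilon$. All eigenvalues of
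\[M_1\oplus\dots\oplus M_n\oplus\diag(\lambda_0,\dots,\lambda_{s-1})\]
lie in $\{\lambda_0,\dots,\lambda_k\}$, where the last summand is absent if $s=0$. Moving the first row and column of each $M_i$ to the front gives a similar matrix
\[M=\begin{pmatrix}D_G&Y^T\\Y&D_H\end{pmatrix},\]
in which $D_G$ and $D_H$ are diagonal and the $m\times n$ matrix $Y$ has no zero column. The diagonal entries $\lambda_0+ik_i\varepsilon$ of $D_G$ increase strictly with $i$. Those of $D_H$ are $\lambda_0,\dots,\lambda_{s-1}$ and the numbers $\lambda_j-i\varepsilon\in(\lambda_{j-1},\lambda_j)$ for $1\le i\le n$ and $1\le j\le k_i$, so they too are distinct.

Since $H$ is connected, Lemma~\ref{lem:pattern} gives an orthogonal $V$ with $VD_HV^T\in S(H)$ and $VY$ nowhere zero. Applied to $G$ and the nowhere zero matrix $(VY)^T$, it then gives an orthogonal $U$ with $UD_GU^T\in S(G)$ and $U(VY)^T$ nowhere zero. Hence $(U\oplus V)M(U\oplus V)^T\in S(G\vee H)$, and this matrix has the required eigenvalues.

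For the last assertion, we may assume $n\le m$ by symmetry, so that $m\ge2$. Then $k=\lceil\frac{n+m}{n+1}\rceil-1$ is positive, and $n+m\le(k+1)(n+1)$ is the remaining hypothesis $m\le kn+k+1$.
\end{proof}

\begin{example}
Take $n=2$, $m=7$, $(\lambda_0,\lambda_1,\lambda_2)=(0,3,6)$ and $\varepsilon=1$. Then $k_1=k_2=2$ and $s=3$. With $\alpha=\sqrt{8/3}$ and $\beta=\sqrt{10/3}$, the blocks are
\[M_1=\begin{pmatrix}2&\alpha&\beta\\ \alpha&2&0\\ \beta&0&5\end{pmatrix},\qquad
M_2=\begin{pmatrix}4&\beta&\alpha\\ \beta&1&0\\ \alpha&0&4\end{pmatrix},\]
so $D_G=\diag(2,4)$ and $D_H=\diag(2,5,1,4,0,3,6)$. The resulting matrix in $S(G\vee H)$ has eigenvalues $0$, $3$ and $6$, each of multiplicity three.
\end{example}

\begin{remark}
The theorem is stated in \cite{Abiad} for connected $G$, although the argument there can also be extended by treating the components of $G$ separately. The hypothesis that $H$ is connected cannot be removed. For instance, $P_3$ is the join of one vertex with two isolated vertices, and these orders are admissible for $k=1$, but $q(P_3)=3$.
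\end{remark}

We finish by recovering the formula of \cite[Corollary~2.3]{Abiad}, which shows that the bound is attained.

\begin{corollary}\label{cor:paths}
For $m\ge2$ and any graph $G$ of order $n\le m$,
\[q(G\vee P_m)=\left\lceil\frac{n+m}{n+1}\right\rceil.\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main} with $k=\lceil\frac{n+m}{n+1}\rceil-1$. For the lower bound, suppose $X\in S(G\vee P_m)$ and $X{\bf x}=\lambda{\bf x}$. If ${\bf x}$ vanishes on $G$ and at one end of the path, then the rows of this equation, read along the path, force ${\bf x}=0$. Each eigenspace of $X$ therefore has dimension at most $n+1$, and these dimensions sum to $n+m$.
\end{proof}

\end{document}
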